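\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\argument}{\,\cdot\,}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The Wick star product and the binomial series]
{The convergent Wick star product\\ and the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Heins, Moucha, Roth and Sugawa: the Wick star product, defined by a factorial series of Peschl--Minda derivatives, turns the space of holomorphic functions on $\Omega=\{(z,w)\in\hat\C^2 : z\ne 1/w\}$ into a Fr\'echet algebra, and it depends holomorphically on the deformation parameter. M\"obius invariance reduces associativity to a single point. There the binomial series shows that both bracketings of a triple product are the same absolutely convergent double series. The remaining assertions follow from Cauchy's estimates.
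\end{abstract}

\maketitle

\section{Introduction}

The star products of Wick type on the unit disk $\D$ and the Riemann sphere $\hat\C$ are among the oldest explicit examples in deformation quantization. They go back to Berezin \cite{Berezin}. Cahen, Gutt and Rawnsley \cite{CGR} obtained the product on the disk from Berezin's symbol calculus, and other constructions are due to Bordemann, Brischle, Emmrich and Waldmann \cite{BBEW} and to Alekseev and Lachowska \cite{AL}. Convergence in a Fr\'echet algebra was studied by Beiser and Waldmann \cite{BW} and by Kraus, Roth, Sch\"otz and Waldmann \cite{KRSW}. The latter work identified the natural algebra of observables with the space $\Hol(\Omega)$ of holomorphic functions on
\begin{equation*}
  \Omega\coloneqq\big\{(z,w)\in\hat\C^2 : z\neq 1/w\big\}\,,
\end{equation*}
where $1/0=\infty$ and $1/\infty=0$. Heins, Moucha, Roth and Sugawa \cite{HMRS} then wrote the product on $\Hol(\Omega)$ as a factorial series of Peschl--Minda derivatives. Their main result \cite[Theorem~6.6]{HMRS} states that this series converges, is holomorphic in the deformation parameter $\hbar$, and makes $\Hol(\Omega)$ a Fr\'echet algebra.

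\medskip

The substantial part of this statement is associativity. In \cite{HMRS} it is inherited from the product on the disk, which is built in \cite{KRSW} by phase space reduction followed by a completion. The transfer uses a formula of Schmitt and Sch\"otz \cite{SS} in terms of symmetrized covariant derivatives, a comparison of these with the Peschl--Minda derivatives, and an identity principle. A second route is that of Schmitt \cite{Schmitt}, who treats all complex semisimple coadjoint orbits. It starts from the associativity equation proved in \cite{AL} with homomorphisms of Verma modules, and passes from polynomials to holomorphic functions by continuity and density.

\medskip

In this paper we prove the theorem directly from the series. We define the bi-differential operators in such a way that their M\"obius invariance is evident, so that associativity needs to be checked only at the origin. The value of a star product at the origin involves its factors only along the two coordinate axes. On these axes a star product can be computed with the binomial series, and both $(f\star_\hbar g)\star_\hbar h$ and $f\star_\hbar(g\star_\hbar h)$ turn out to have the value
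\begin{equation*}
  \sum_{m,n=0}^\infty c_mf_m\,G_{mn}\,c_nh_n
\end{equation*}
at the origin. Here $f_m$, $G_{mn}$ and $h_n$ are the Taylor coefficients of $f(0,v)$, $(1-uv)^{-1/\hbar}g(u,v)$ and $h(u,0)$, and the $c_n$ are explicit constants. The argument applies at once to all of $\Hol(\Omega)$ and all admissible complex $\hbar$. It needs no previously constructed star product, no connection, no representation theory and no approximation theorem.

\medskip

Several of the underlying ideas are known. Reading a symbol multiplied by a reproducing kernel as the kernel of an operator is Berezin's idea \cite{Berezin,CGR}; a matrix version for K\"ahler manifolds is due to Sako and Umetsu \cite{SU}. Our Lemma~\ref{lem:translation} is an elementary form of the invariance of the Shapovalov pairing, on which \cite{AL} is based. The use of Cauchy's estimates in Lemma~\ref{lem:Cauchy} follows \cite[Lemma~6.4]{HMRS}. Our contribution is the resulting direct proof, in which no result of these papers is assumed.

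\medskip

Section~\ref{sec:PM} introduces the Peschl--Minda bi-differential operators and estimates them. Section~\ref{sec:pairing} contains the one computation we need, and in Section~\ref{sec:star} we state and prove the main result, Theorem~\ref{thm:main}. In the last section, which is not needed for that proof, we recover two further results of \cite{HMRS} by the same means.

\section{Peschl--Minda bi-differential operators}\label{sec:PM}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $\partial_1,\partial_2$ for the complex derivatives in the first and second variable. The Fr\'echet topology of $\Hol(\Omega)$ is given by the seminorms $\norm{f}_K\coloneqq\max_K\abs{f}$ with $K\subseteq\Omega$ compact. Note that $\Omega$ contains the bi-disk $\D^2$ and the two axes $\C\times\{0\}$ and $\{0\}\times\C$. In particular, $f(\argument,0)$ and $f(0,\argument)$ are \emph{entire} for every $f\in\Hol(\Omega)$.

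\medskip

The map $(z,w)\mapsto(z,1/w)$ identifies $\Omega$ with the set of ordered pairs of distinct points of $\hat\C$, and the origin with the pair $(0,\infty)$. M\"obius transformations $\psi$ act transitively on such pairs. Hence the automorphisms
\begin{equation*}
  (z,w)\mapsto\big(\psi(z),\,1/\psi(1/w)\big)
\end{equation*}
of $\Omega$ form a transitive group $\Mp$, in which the stabilizer of the origin consists of the dilations $(u,v)\mapsto(\gamma u,v/\gamma)$, $\gamma\in\C\setminus\{0\}$. For $(z,w)\in\Omega\cap\C^2$, the element
\begin{equation*}
  \Phi_{z,w}(u,v)\coloneqq\Big(\frac{z+u}{1+wu},\frac{w+v}{1+zv}\Big)
\end{equation*}
of $\Mp$ maps the origin to $(z,w)$, and $\Phi_{z,w}(u,v)\in\Omega$ is jointly holomorphic in $(z,w)\in\Omega\cap\C^2$ and $(u,v)\in\Omega$. The \emph{Peschl--Minda derivatives} of $f$ are
\begin{equation}\label{eq:PM}
  D^{m,n}f(z,w)\coloneqq\partial_1^m\partial_2^n(f\circ\Phi_{z,w})(0,0)\,.
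\end{equation}

\begin{definition}[Bi-differential operators]\label{def:B}
Let $n\in\N_0$, $f,g\in\Hol(\Omega)$ and $p\in\Omega$. Choose $T\in\Mp$ with $T(0,0)=p$ and put
\begin{equation*}
  B_n(f,g)(p)\coloneqq\partial_1^n(f\circ T)(0,0)\cdot\partial_2^n(g\circ T)(0,0)\,.
\end{equation*}
\end{definition}

The choice of $T$ is immaterial: two choices differ by a dilation, which multiplies the first factor by $\gamma^n$ and the second by $\gamma^{-n}$. It follows immediately that
\begin{equation}\label{eq:Binv}
  B_n(f\circ T,g\circ T)=B_n(f,g)\circ T\,,\qquad T\in\Mp\,.
\end{equation}
The choice $T=\Phi_{z,w}$ gives $B_n(f,g)=D^{n,0}f\cdot D^{0,n}g$ on the dense subset $\Omega\cap\C^2$. By the next lemma $B_n(f,g)$ is the holomorphic extension of this product to $\Omega$, so $B_n$ is the operator of \cite[Definition~6.2]{HMRS}.

\begin{lemma}[Cauchy estimates]\label{lem:Cauchy}
For every compact set $K\subseteq\Omega$ and every $R>0$ there is a compact set $L\subseteq\Omega$ such that, for all $n\in\N_0$ and $f,g\in\Hol(\Omega)$, we have $B_n(f,g)\in\Hol(\Omega)$ and
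\begin{equation}\label{eq:Cauchy}
  \norm{B_n(f,g)}_K\le\frac{(n!)^2}{R^{2n}}\,\norm{f}_L\norm{g}_L\,.
\end{equation}
\end{lemma}

\begin{proof}
For $T\in\Mp$ and $(z,w)\in\D^2$, Definition~\ref{def:B} applied with $T\circ\Phi_{z,w}$ gives
\begin{equation*}
  B_n(f,g)\big(T(z,w)\big)
  =\partial_1^n(f\circ T\circ\Phi_{z,w})(0,0)\cdot\partial_2^n(g\circ T\circ\Phi_{z,w})(0,0)\,.
\end{equation*}
This is holomorphic in $(z,w)$, and the sets $T(\D^2)$ cover $\Omega$. Next, cover $K$ by finitely many sets $T_j(Q)$ with $T_j\in\Mp$ and $Q\coloneqq\{\abs{z},\abs{w}\le1/2\}$. The set
\begin{equation*}
  L\coloneqq\bigcup_j\big\{T_j(\Phi_{z,w}(u,v)) : (z,w)\in Q,\ uv=0,\ \abs{u},\abs{v}\le R\big\}
\end{equation*}
is a compact subset of $\Omega$. Cauchy's estimates on circles of radius $R$ in the two axes yield \eqref{eq:Cauchy}.
\end{proof}

\section{A pairing of power series}\label{sec:pairing}

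The deformation parameter $\hbar$ ranges over $\mathscr D\coloneqq\C\setminus\{0,-1,-\frac12,-\frac13,\dots\}$. Equivalently, $s\coloneqq1/\hbar$ avoids $0,-1,-2,\dots$. With the rising and falling Pochhammer symbols $(x)_{n\uparrow}\coloneqq\prod_{j=0}^{n-1}(x+j)$ and $(x)_{n\downarrow}\coloneqq\prod_{j=0}^{n-1}(x-j)$ we put
\begin{equation}\label{eq:c}
  c_n\coloneqq\frac{(-1)^n\,n!}{(-1/\hbar)_{n\downarrow}}=\frac{n!}{(s)_{n\uparrow}}=\prod_{j=0}^{n-1}\frac{j+1}{j+s}\,.
\end{equation}
If $\hbar$ stays in a compact subset of $\mathscr D$, the factors on the right are continuous in $\hbar$ and tend to $1$ uniformly as $j\to\infty$. So there is $\alpha>0$, depending only on that subset, with
\begin{equation}\label{eq:alpha}
  \abs{c_n}\le\alpha^n\,,\qquad n\in\N_0\,.
\end{equation}
Let $a(u)=\sum a_nu^n$ and $b(u)=\sum b_nu^n$ be holomorphic near $0$, and let one of them be entire. By \eqref{eq:alpha} the symmetric pairing
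\begin{equation*}
  \langle a,b\rangle\coloneqq\sum_{n=0}^\infty c_na_nb_n
\end{equation*}
converges absolutely. The following lemma identifies the transpose of a translation. Here and below, complex powers are principal values.

\begin{lemma}[Transpose of a translation]\label{lem:translation}
Let $a$ and $b$ be entire and $w\in\C$. Then
\begin{equation*}
  \big\langle a(w+\argument),b\big\rangle=\langle a,b^w\rangle\,,
  \qquad\text{where}\quad
  b^w(u)\coloneqq(1-wu)^{-s}\,b\Big(\frac{u}{1-wu}\Big)\,.
\end{equation*}
\end{lemma}

\begin{proof}
By the binomial series, the coefficient of $u^m$ in $b^w(u)=\sum_n b_nu^n(1-wu)^{-s-n}$ is
\begin{equation*}
  \sum_{n=0}^m b_n\frac{(s+n)_{(m-n)\uparrow}}{(m-n)!}\,w^{m-n}
  =\frac1{c_m}\sum_{n=0}^m\binom mn w^{m-n}c_nb_n\,,
\end{equation*}
since $(s+n)_{(m-n)\uparrow}=(s)_{m\uparrow}/(s)_{n\uparrow}$. Therefore
\begin{equation*}
  \langle a,b^w\rangle=\sum_{m=0}^\infty\sum_{n=0}^m a_m\binom mn w^{m-n}c_nb_n\,.
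\end{equation*}
This double series converges absolutely, because the sequence $(c_nb_n)$ is bounded and $\sum\abs{a_m}(1+\abs{w})^m<\infty$. Summing over $m$ first gives $\langle a(w+\argument),b\rangle$.
\end{proof}

\section{The Wick star product on $\Hol(\Omega)$}\label{sec:star}

We now come to the main result, which contains \cite[Theorem~6.6]{HMRS}. As in that paper, a Fr\'echet algebra is a Fr\'echet space with a jointly continuous, bilinear and associative multiplication.

\begin{theorem}[Wick star product]\label{thm:main}
For $f,g\in\Hol(\Omega)$ the series
\begin{equation}\label{eq:star}
  f\star_\hbar g\coloneqq\sum_{n=0}^\infty\frac{(-1)^n}{n!}\frac{1}{(-1/\hbar)_{n\downarrow}}\,B_n(g,f)
\end{equation}
converges absolutely and locally uniformly on $\mathscr D\times\Omega$, and $\hbar\mapsto f\star_\hbar g$ is a holomorphic map from $\mathscr D$ to $\Hol(\Omega)$. For each $\hbar\in\mathscr D$, the product $\star_\hbar$ makes $\Hol(\Omega)$, with the topology of locally uniform convergence, a Fr\'echet algebra with unit $1$. Moreover,
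\begin{equation}\label{eq:starinv}
  (f\circ T)\star_\hbar(g\circ T)=(f\star_\hbar g)\circ T\,,\qquad T\in\Mp\,.
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: Convergence and continuity.}
The $n$-th term of \eqref{eq:star} is $c_nB_n(g,f)/(n!)^2$. Given compact sets $E\subseteq\mathscr D$ and $K\subseteq\Omega$, take $\alpha$ as in \eqref{eq:alpha} and apply Lemma~\ref{lem:Cauchy} with $R^2=2\alpha$. This gives
\begin{equation}\label{eq:estimate}
  \sum_{n=0}^\infty\max_{\hbar\in E}\frac{\abs{c_n}}{(n!)^2}\norm{B_n(g,f)}_K\le2\,\norm{f}_L\norm{g}_L\,.
\end{equation}
So the series converges as claimed, and its sum is holomorphic on $\mathscr D\times\Omega$. The Taylor series of the sum with respect to $\hbar$, about any point of $\mathscr D$, therefore converges in $\Hol(\Omega)$ near that point. This is the holomorphy of $\hbar\mapsto f\star_\hbar g$. The bilinear map $\star_\hbar$ is jointly continuous by \eqref{eq:estimate}. It has unit $1$ by Definition~\ref{def:B}, and \eqref{eq:starinv} follows from \eqref{eq:Binv}.

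It remains to prove associativity. Fix $\hbar$ and write $\star$ for $\star_\hbar$. By Definition~\ref{def:B},
\begin{equation}\label{eq:point}
  (f\star g)\big(T(0,0)\big)=\big\langle(f\circ T)(0,\argument),\,(g\circ T)(\argument,0)\big\rangle\,,
  \qquad T\in\Mp\,.
\end{equation}

\smallskip
\textit{Step 2: The product on the axes.}
Let $f,g,h\in\Hol(\Omega)$ and define $G\in\Hol(\D^2)$ by
\begin{equation*}
  G(u,v)\coloneqq(1-uv)^{-s}g(u,v)\,.
\end{equation*}
For $w\in\D$ we have $\Phi_{0,w}(0,v)=(0,w+v)$ and $\Phi_{0,w}(u,0)=\big(\frac{u}{1+wu},w\big)$. Thus \eqref{eq:point} gives $(f\star g)(0,w)=\langle a(w+\argument),b\rangle$ with the entire functions
\begin{equation*}
  a(v)\coloneqq f(0,v)\,,\qquad b(u)\coloneqq(g\circ\Phi_{0,w})(u,0)=g\Big(\frac{u}{1+wu},w\Big)\,.
\end{equation*}
The maps $u\mapsto u/(1+wu)$ and $u\mapsto u/(1-wu)$ are inverse to each other, so $b^w=G(\argument,w)$. Lemma~\ref{lem:translation} now yields the first of the identities
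\begin{equation}\label{eq:axes}
\begin{split}
  (f\star g)(0,w)&=\big\langle f(0,\argument),G(\argument,w)\big\rangle\,,\qquad w\in\D\,,\\
  (g\star h)(z,0)&=\big\langle G(z,\argument),h(\argument,0)\big\rangle\,,\qquad z\in\D\,.
\end{split}
\end{equation}
The second follows in the same way with $T=\Phi_{z,0}$, $a(u)=h(u,0)$ and $b(v)=g\big(z,\frac{v}{1+zv}\big)$, because the pairing is symmetric.

\smallskip
\textit{Step 3: Associativity.}
Write
\begin{equation*}
  f(0,v)=\sum_m f_mv^m\,,\qquad G(u,v)=\sum_{m,n}G_{mn}u^mv^n\,,\qquad h(u,0)=\sum_n h_nu^n\,.
\end{equation*}
We have $\abs{G_{mn}}\le C\,2^{m+n}$ for some $C$. The sums $\sum2^m\abs{c_mf_m}$ and $\sum2^n\abs{c_nh_n}$ are finite by \eqref{eq:alpha}, since $f(0,\argument)$ and $h(\argument,0)$ are entire. Hence all double series below converge absolutely. For $\abs{z},\abs{w}<1/2$ the identities \eqref{eq:axes} read
\begin{align*}
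  (f\star g)(0,w)&=\sum_n\Big(\sum_m c_mf_mG_{mn}\Big)w^n\,,\\
  (g\star h)(z,0)&=\sum_m\Big(\sum_n G_{mn}c_nh_n\Big)z^m\,.
\end{align*}
Inserting these Taylor series into \eqref{eq:point} with $T=\operatorname{id}$, we obtain
\begin{equation}\label{eq:triple}
  \big((f\star g)\star h\big)(0,0)=\sum_{m,n=0}^\infty c_mf_m\,G_{mn}\,c_nh_n=\big(f\star(g\star h)\big)(0,0)\,.
\end{equation}
Apply this to $f\circ T$, $g\circ T$ and $h\circ T$ with $T\in\Mp$. By \eqref{eq:starinv}, the functions $(f\star g)\star h$ and $f\star(g\star h)$ agree at $T(0,0)$, which is an arbitrary point of $\Omega$.
\end{proof}

\begin{remark}
(a) For $0<\hbar<1$ we have $c_n=\frac{s-1}{\pi}\int_\D\abs{u}^{2n}(1-\abs{u}^2)^{s-2}\,dA(u)$, where $dA$ is area measure. Thus our pairing is the bilinear version of the inner product of the weighted Bergman space with kernel $(1-u\overline v)^{-s}$, and \eqref{eq:axes} is Berezin's composition formula with one variable set to zero. On the axes the functions are entire, so no growth condition at $\partial\D$ and no restriction on the phase of $\hbar$ is needed.

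\smallskip
(b) Restriction to the points $(z,\overline z)$, $z\in\D$, or $(z,-\overline z)$, $z\in\hat\C$, is injective on $\Hol(\Omega)$. Theorem~\ref{thm:main} therefore provides Fr\'echet algebras of functions on the disk and on the sphere. By \cite[Section~6]{HMRS} these are the Wick star products studied earlier. This identification played no role in our proof.

\smallskip
(c) The swap $\sigma(z,w)\coloneqq(w,z)$ normalizes $\Mp$ and interchanges $\partial_1$ and $\partial_2$, so Definition~\ref{def:B} gives $(f\circ\sigma)\star_\hbar(g\circ\sigma)=(g\star_\hbar f)\circ\sigma$. Consequently the maps in $\Mp\circ\sigma$, among them the flip $(z,w)\mapsto(1/w,1/z)$, \emph{reverse} the order of the factors, and \cite[Corollary~6.7]{HMRS} has to be read in this way for these maps. The order matters: for $f=w/(1-zw)$ and $g=z/(1-zw)$, formula \eqref{eq:point} gives $(f\star_\hbar g)(0,0)=\hbar$ and $(g\star_\hbar f)(0,0)=0$.
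\end{remark}

\section{Asymptotic expansion and mixed derivatives}

We first deduce the asymptotic expansion of \cite[Theorem~6.8]{HMRS}. The Stirling numbers of the second kind are denoted by $S(n,k)$. Their generating function is $\sum_{n\ge k}S(n,k)x^n=x^k/\prod_{j=1}^k(1-jx)$, see \cite[24.1.4]{AS}.

\begin{corollary}[Asymptotic expansion]
Let $f,g\in\Hol(\Omega)$, $N\in\N_0$ and $\varepsilon\in(0,\pi]$. As $\hbar\to0$ in the sector $\abs{\arg\hbar}\le\pi-\varepsilon$,
\begin{equation*}
  f\star_\hbar g=fg+\sum_{n=1}^N\hbar^n\sum_{k=1}^n\frac{(-1)^{n-k}}{k!}S(n-1,k-1)B_k(g,f)+\mathcal O(\hbar^{N+1})
\end{equation*}
uniformly on compact subsets of $\Omega$.
\end{corollary}

\begin{proof}
For $k\ge1$ and small $\hbar$ we have
\begin{equation*}
  \frac{c_k}{k!}=\frac{\hbar^k}{\prod_{j=1}^{k-1}(1+j\hbar)}=\sum_{n=k}^\infty(-1)^{n-k}S(n-1,k-1)\hbar^n\,.
\end{equation*}
So the terms of \eqref{eq:star} with index $k\le N$ add up to the stated polynomial plus $\mathcal O(\hbar^{N+1})$. In the sector, $\abs{j+s}\ge\delta(j+\abs{s})$ for $j\in\N_0$, where $\delta\coloneqq\sin(\varepsilon/2)$. If $\abs{\hbar}\le1$, the $j$-th factor in \eqref{eq:c} is therefore bounded both by $(j+1)\abs{\hbar}/\delta$ and by $1/\delta$. We use the first bound for $j\le N$ and the second for $j>N$ to get
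\begin{equation*}
  \abs{c_k}\le(N+1)!\,\abs{\hbar}^{N+1}\delta^{-k}\,,\qquad k>N\,.
\end{equation*}
By Lemma~\ref{lem:Cauchy} with $R^2=2/\delta$, the terms with $k>N$ also contribute $\mathcal O(\hbar^{N+1})$.
\end{proof}

Reduction to the origin also gives the decomposition of the mixed Peschl--Minda derivatives found in \cite[Theorem~3.9]{HMRS}, with the polynomials now generated by a single recursion. For smooth functions, \eqref{eq:PM} is understood with Wirtinger derivatives. For $m\ge n\ge0$ put $P_{m,0}\coloneqq1$ and
\begin{equation*}
  P_{m+1,n+1}(x)\coloneqq(x+2mn)P_{m,n}(x)-m(m-1)n(n-1)P_{m-1,n-1}(x)\,,
\end{equation*}
where terms with a negative index are omitted. Then $P_{m,n}$ is monic of degree $n$ and has integer coefficients.

\begin{proposition}[Mixed Peschl--Minda derivatives]
Let $U\subseteq\Omega\cap\C^2$ be open and $m\ge n\ge0$. Then, as operators on $C^\infty(U)$,
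\begin{equation*}
  D^{m,n}=D^{m-n,0}\circ P_{m,n}(D^{1,1})
  \quad\text{and}\quad
  D^{n,m}=D^{0,m-n}\circ P_{m,n}(D^{1,1})\,.
\end{equation*}
\end{proposition}

\begin{proof}
As in Definition~\ref{def:B}, the number $\partial_1\partial_2(f\circ T)(0,0)$ depends on $T\in\Mp$ only through $T(0,0)$. Hence $D^{1,1}=(1-zw)^2\partial_z\partial_w$ commutes with composition by $\Phi_{z,w}$, that is,
\begin{equation*}
  (D^{1,1}f)\big(\Phi_{z,w}(u,v)\big)=(1-uv)^2\,\partial_1\partial_2(f\circ\Phi_{z,w})(u,v)
\end{equation*}
near the origin. Applying $\partial_u^m\partial_v^n$ at the origin gives
\begin{equation*}
  D^{m,n}\circ D^{1,1}=D^{m+1,n+1}-2mn\,D^{m,n}+m(m-1)n(n-1)D^{m-1,n-1}\,.
\end{equation*}
The first formula follows by induction on $n$ with $m-n$ fixed, and the second by interchanging the variables.
\end{proof}

\end{document}
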